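\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{\textbf{Exact trade-off and certification of three black boxes in $3\to1$ sequential quantum random access codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad
Sequential random access codes (RACs) certify quantum instruments through the trade-off between what one decoder learns and what he leaves for the next. We study this trade-off for the $3\to1$ qubit code, with arbitrary preparations, instruments and measurements. The curve reported by Wei, Guo, Gao and Wen turns out not to be optimal in general. We find in closed form the maximum of every nonnegative combination of the two correlation witnesses, and hence the whole optimal trade-off with shared randomness. It consists of a short arc of the earlier curve, a straight segment ending at the classical point, and a new arc on which the first decoder measures sharply and forwards his outcome. Both arcs are attained without shared randomness, and both self-test all three devices. Finally, we prove that at most one decoder in a sequence can beat the classical $3\to1$ bound, whereas arbitrarily many can beat the classical $n\to1$ bound for every even $n$.

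\section{Introduction}

A quantum measurement that extracts information also disturbs the system. Unsharp measurements control the balance between these effects, so that several observers can use one system in turn \cite{silva,brown}. If the dimension is known, an optimal balance can identify the devices that produced it. This is semi-device-independent self-testing \cite{tavakoli}.

Mohan, Tavakoli and Brunner \cite{mohan} derived the optimal trade-off between two sequential decoders of the $2\to1$ quantum random access code (QRAC) and used it to self-test instruments; see also \cite{miklin}. Wei, Guo, Gao and Wen \cite{wei} treated the $3\to1$ code. They stated that the trade-off is always achieved by the cube states and unsharp Pauli measurements, and concluded that the two decoders cannot both beat the classical bound. Mukherjee and Pan \cite{pan} studied the parity-oblivious variant, which has a lower classical benchmark. Recently, Sasmal, Kanjilal and Das \cite{sasmal} showed that arbitrarily many decoders can beat the classical $2\to1$ bound. Manna, Mitra and Mukherjee \cite{manna} ruled out sharing the $3\to1$ advantage by broadcasting, which for two decoders is a special case of sequential decoding.

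The proof in \cite{wei} places the sender's Bloch vectors on the vertices of a rectangular box. This loses generality, and the resulting bound is violated even by a classical strategy. The $3\to1$ trade-off, and the conclusions drawn from it, therefore require a new analysis.

In this paper we optimize over all qubit strategies. We obtain every tight linear bound on the two witnesses (Proposition 1) and the resulting trade-off curve (Corollary 1). We then prove self-testing on both curved parts of the boundary (Proposition 2). Lastly we consider longer sequences of decoders (Corollary 2 and Proposition 3). All proofs are analytic.

\section{The $3\to1$ sequential RACs with general instruments}

The three black boxes are called Alice, Bob and Charlie. Their inputs $x\in\{0,1\}^3$ and $y,z\in\{0,1,2\}$ are independent and uniform. We write $\vec\sigma=(\sigma_0,\sigma_1,\sigma_2)$ for the three Pauli matrices.

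Alice sends a qubit $\rho_x=(I+\vec n_x\cdot\vec\sigma)/2$. Bob applies an arbitrary instrument $\{\mathcal I_{0|y},\mathcal I_{1|y}\}$, whose effects $B_{b|y}$ satisfy
\[
B_{0|y}-B_{1|y}=\alpha_yI+\vec t_y\cdot\vec\sigma .
\]
The length $|\vec t_y|$ is its sharpness. Charlie measures Bob's output qubit with a POVM $\{C_{0|z},C_{1|z}\}$, and we put $C_z=C_{0|z}-C_{1|z}$. The correlation witnesses are the success probabilities
\begin{equation}
\A_{AB}=\frac1{24}\sum_{x,y}\tr[\rho_xB_{x_y|y}],\qquad
\A_{AC}=\frac1{72}\sum_{x,y,z,b}\tr[C_{x_z|z}\,\mathcal I_{b|y}(\rho_x)] .
\end{equation}
We also use the biases $\beta_B=2\A_{AB}-1$ and $\beta_C=2\A_{AC}-1$. Each witness is at most $3/4$ for a bit and at most $\frac12+\frac1{2\sqrt3}$ for a qubit \cite{ambainis}. If the boxes share randomness, as in \cite{ambainis}, the set of attainable pairs is replaced by its convex hull.

Two families of strategies will be needed.

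\medskip\noindent\textbf{The cube strategy} \cite{wei}. Alice uses $\vec n_x=((-1)^{x_0},(-1)^{x_1},(-1)^{x_2})/\sqrt3$. Bob applies the L\"uders instrument of $\eta\sigma_y$, with Kraus operators $\sqrt{(I\pm\eta\sigma_y)/2}$, and $C_z=\sigma_z$. Then $\beta_B=\eta/\sqrt3$ and $\beta_C=(1+2\sqrt{1-\eta^2})/(3\sqrt3)$, that is,
\begin{equation}\label{old}
\A_{AC}=\frac12+\frac{\sqrt3}{18}\Bigl(1+2\sqrt{12\A_{AB}-12\A_{AB}^2-2}\Bigr).
\end{equation}
This is the curve stated to be optimal in \cite{wei}.

\medskip\noindent\textbf{The forwarding strategy.} Fix $\xi\in[1,\sqrt2]$ and let $\cos\theta=\xi/\sqrt{4-\xi^2}$ and $\hat e=(0,0,1)$. Bob measures sharply along
\[
\vec t_y=\bigl(\sin\theta\cos\tfrac{2\pi y}3,\ \sin\theta\sin\tfrac{2\pi y}3,\ \cos\theta\bigr)
\]
and sends the state $|b\rangle$. Charlie reads $b$ and outputs it, whatever $z$ is. Alice sends the pure state in the direction of
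\[
\vec v_x=\sum_y(-1)^{x_y}\bigl(\vec t_y+(\xi-1)\cos\theta\,\hat e\bigr).
\]
We have $|\vec v_x|=3\xi^2/\sqrt{4-\xi^2}$ for $x=000,111$, and $|\vec v_x|=\sqrt{4-\xi^2}$ for the other six strings. Moreover,
\[
\beta_B+(\xi-1)\beta_C=\frac1{24}\sum_x|\vec v_x|=\frac1{\sqrt{4-\xi^2}},\qquad
\beta_C=\frac{\cos\theta}{24}\sum_{x,z}(-1)^{x_z}\,\hat e\cdot\vec n_x .
\]
Evaluating the last sum gives
\begin{equation}\label{new}
\beta_B=\frac{4+\xi-2\xi^2}{(4-\xi^2)^{3/2}},\qquad
\beta_C=\frac{\xi}{(4-\xi^2)^{3/2}} .
\end{equation}

At $\xi=\sqrt2$ this is the classical majority code, with $\A_{AB}=\A_{AC}=3/4$. Equation (\ref{old}) allows only $\A_{AC}\approx0.692$ there, so it is not an upper bound. It also fails in the nonclassical range. For example, $\xi=6/5$ gives $\A_{AB}\approx0.783$ and $\A_{AC}\approx0.646$, against $0.634$ from (\ref{old}).

\section{Optimal trade-off between the two correlation witnesses}

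Let $\lambda_*$ be the larger root of $\lambda+\sqrt{9+4\lambda^2}=\frac{3\sqrt3}2(1+\lambda)$:
\begin{equation}
\lambda_*=\frac{9-2\sqrt3+2\sqrt{27-12\sqrt3}}{4\sqrt3-5}=5.4569\ldots
\end{equation}

\begin{proposition}
For $\lambda\ge0$, the maximum of $\beta_B+\lambda\beta_C$ over all qubit preparations, instruments and measurements is
\begin{equation}\label{F}
F(\lambda)=\begin{cases}
\dfrac1{\sqrt{4-(1+\lambda)^2}}, & 0\le\lambda\le\sqrt2-1,\\[3mm]
\dfrac{1+\lambda}2, & \sqrt2-1\le\lambda\le\lambda_*,\\[3mm]
\dfrac{\lambda+\sqrt{9+4\lambda^2}}{3\sqrt3}, & \lambda\ge\lambda_* .
\end{cases}
\end{equation}
It is attained without shared randomness. It does not increase if the boxes share randomness, or if Bob may send Charlie a system of any dimension, including a record of $y$ and $b$.
\end{proposition}

The three values are attained by the forwarding strategy with $\xi=1+\lambda$, the majority code, and the cube strategy with $\eta=3/\sqrt{9+4\lambda^2}$, respectively. The upper bound is proved in Appendix A.

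Put $\A_*=\frac12+\frac{\sqrt3}{2\sqrt{9+4\lambda_*^2}}\approx0.5765$.

\begin{corollary}
With shared randomness, the largest value of $\A_{AC}$ at a given $\A_{AB}$ is
\begin{enumerate}
\item[(i)] given by (\ref{old}), for $\frac12\le\A_{AB}\le\A_*$;
\item[(ii)] equal to $\frac34+(\frac34-\A_{AB})/\lambda_*$, for $\A_*\le\A_{AB}\le\frac34$;
\item[(iii)] given by (\ref{new}) with $1\le\xi\le\sqrt2$, for $\frac34\le\A_{AB}\le\frac12+\frac1{2\sqrt3}$.
\end{enumerate}
In (i) and (iii) the optimum is the same without shared randomness.
\end{corollary}

\begin{proof}
The two strategies attain (i) and (iii). Mixing the endpoint of (i) with the majority code attains (ii). Apart from the two ends of the whole curve, each point saturates Proposition 1 for some $\lambda>0$. The ends follow by letting $\lambda\to\infty$ and $\lambda\to0$.
\end{proof}

Thus (\ref{old}) is the optimal trade-off only up to $\A_*$ and at its right endpoint. Whenever Bob beats the classical bound, the best he can do for Charlie is to measure sharply and pass on one classical bit. This differs from the $2\to1$ code, where unsharp instruments trace the whole boundary \cite{mohan}. Mixtures with projective strategies also play a role in sequential Bell tests \cite{steffinlongo}.

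If shared randomness is forbidden, we do not determine the optimum inside range (ii). Lemma 4 shows that the interior of the segment is then unattainable. A lower bound is the larger of (\ref{old}) and $3/4$, since in the majority code Bob can add noise to his announced outcome. This lower bound is within $0.015$ of the segment; the gap is largest where the two expressions cross, at $\A_{AB}\approx0.674$.

\section{Self-testing and robustness of the three black boxes}

In this section Bob's output is a qubit and there is no shared randomness. Two strategies are called equivalent if they differ by a common unitary or antiunitary transformation, together with a fixed unitary that Bob applies to his output and Charlie undoes.

\begin{proposition}
Suppose that $(\A_{AB},\A_{AC})$ lies on the curve of Corollary 1.
\begin{enumerate}
\item[(a)] If $\frac12<\A_{AB}\le\A_*$, the strategy is equivalent to the cube strategy with $\eta=\sqrt3\,\beta_B$.
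\item[(b)] If $\frac34<\A_{AB}<\frac12+\frac1{2\sqrt3}$, then, after relabelling $0\leftrightarrow1$ in some of Alice's bits and in the corresponding outcomes, the strategy is equivalent to the forwarding strategy with $\xi$ fixed by (\ref{new}).
\end{enumerate}
\end{proposition}

The proof is in Appendix B. Part (a) establishes the self-test proposed in \cite{wei} on the arc where its premise holds. Part (b) certifies a continuous family of non-orthogonal measurement triples, together with measure-and-prepare instruments.

For noisy data, \cite{wei} gives an upper bound on Bob's sharpness in terms of $\A_{AC}$. The majority code violates it: the bound gives about $0.60$ at $\A_{AC}=3/4$, while the sharpness is $1$. A valid replacement is
\begin{equation}\label{sharp}
\frac13\sum_y\sqrt{1-|\vec t_y|^2}\ \ge\ \frac{\beta_C-1/2}{1/\sqrt3-1/2},
\end{equation}
also proved in Appendix B. It certifies unsharpness whenever $\A_{AC}>3/4$. By the majority code, this threshold cannot be lowered.

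\section{Quantum advantage in longer sequences of decoders}

Suppose now that the qubit passes through several decoders with independent uniform inputs. Let $\A_j$ be the success probability of the $j$-th.

\begin{corollary}
In the $3\to1$ code, $\A_i+\A_j\le3/2$ for all $i\neq j$. Hence at most one decoder beats the classical bound, even with shared randomness.
\end{corollary}

\begin{proof}
Let $i<j$. Absorb the averaged channels before decoder $i$ into Alice's preparation, and those between $i$ and $j$ into the measurement of $j$. Then use $F(1)=1$.
\end{proof}

This proves for all strategies the absence of double violation that was inferred from (\ref{old}) in \cite{wei}. That paper also asks what happens for $n\to1$ codes. For even $n$ the behaviour is the opposite. The construction below extends the case $n=2$ of \cite{sasmal}, and uses the combination of a sharp and a weak measurement due to Brown and Colbeck \cite{brown}.

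\begin{proposition}
For every even $n$ and every $N$, there is a qubit strategy without shared randomness in which $N$ sequential decoders all beat the classical $n\to1$ bound.
\end{proposition}

\begin{proof}
The optimal classical bias is that of the majority code, $\beta_{\rm cl}=\frac1n\mathbb E|\sum_y(-1)^{x_y}|<1$ \cite{ambainis}. Let $X$ be the sum of the first $n-1$ signs $(-1)^{x_y}$, and let $e$ be the last sign. Since $X$ is odd, $\beta_{\rm cl}=\mathbb E|X|/n$.

Alice sends the Bloch vector $(\mathrm{sgn}(X)\cos\theta,\ e\sin\theta,\ 0)$. Decoder $j$ applies the L\"uders instrument of $\sigma_0$ for each of the first $n-1$ queries, and that of $\eta_j\sigma_1$ for the last. His averaged channel multiplies the first Bloch component by at least $1-\eta_j^2$ and the second by $1/n$. His bias is therefore at least
\[
\beta_{\rm cl}\Bigl(1-\sin^2\theta-\sum_{i<j}\eta_i^2\Bigr)+n^{-j}\eta_j\sin\theta .
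\]
Set $a_j=n^j(1+\sum_{i<j}a_i^2)$ and $\eta_j=a_j\sin\theta$, with $\theta>0$ so small that $\eta_N\le1$. Each bias then exceeds $\beta_{\rm cl}$.
\end{proof}

\section{Conclusion}

We have found all tight linear bounds on the two witnesses of the $3\to1$ sequential QRAC. They correct the earlier trade-off, give the complete boundary with shared randomness, and yield two families of self-tests. The $3\to1$ advantage is available to only one decoder, whereas for even $n$ it can be shared without limit. Two questions remain open: the exact boundary in range (ii) without shared randomness, and the number of decoders that can share the advantage for odd $n\ge5$.

\section*{Appendix A. Proof of Proposition 1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The bound is linear in the witnesses, so we may fix the shared randomness. For an index $y$, write $y'=y+1$ and $y''=y+2$ modulo $3$. Define
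\begin{gather*}
\vec s_y=\frac18\sum_x(-1)^{x_y}\vec n_x,\qquad r_y=|\vec s_y|,\qquad k_y=|\vec s_{y'}\cdot\vec s_{y''}|,\\
\tau=\sum_yr_y^2,\qquad K=\sum_yk_y,\qquad \ell=\lambda/3 .
\end{gather*}
We may assume $\tau>0$, and we put $\kappa=K/\tau\in[0,1]$. The restriction made in \cite{wei} amounts to $\kappa=0$.

\begin{lemma}
If $m_y\ge0$ and $\sum_ym_y\le1$, then
\begin{equation}\label{alice}
\tau+2\sum_ym_yk_y-\sum_ym_y^2r_y^2-2\sum_ym_{y'}m_{y''}k_y\le1 .
\end{equation}
In particular, $\tau\le q^{-2}$, where $q=(1+\kappa)/\sqrt{1+2\kappa}$.
\end{lemma}

\begin{proof}
Label Alice's inputs by sign vectors, and let $e$ run over the four with $e_0e_1e_2=1$. The vectors $\vec a_e=(\vec n_e-\vec n_{-e})/2$ lie in the unit ball. By the Fourier expansion on $\{\pm1\}^3$, they equal $\sum_ye_y\vec s_y$ plus a vector independent of $e$.

Let $\tilde m_y=\pm m_y$ carry the sign of $\vec s_{y'}\cdot\vec s_{y''}$. Draw $e$ with probability $(1+\sum_y\tilde m_ye_y)/4$, so that $\mathbb Ee_y=\mathbb Ee_{y'}e_{y''}=\tilde m_y$. Then
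\[
1\ge\mathbb E|\vec a_e|^2-|\mathbb E\vec a_e|^2=\tau+2\sum_ym_yk_y-\Bigl|\sum_y\tilde m_y\vec s_y\Bigr|^2 .
\]
Bounding the cross terms of the last square by their absolute values gives (\ref{alice}). The choice $m_y=\kappa/(1+2\kappa)$ gives $\tau q^2\le1$.
\end{proof}

For $|\vec t\,|\le1$, put
\[
D_z(\vec t\,)=\sqrt{r_z^2-|\vec s_z\times\vec t\,|^2}=\sqrt{(\vec s_z\cdot\vec t\,)^2+(1-|\vec t\,|^2)r_z^2}\,.
\]
The next lemma uses the trace-norm computation of \cite{mohan,wei}, with no restriction on the $\vec s_z$.

\begin{lemma}
For instruments with any output dimension,
\begin{equation}\label{bob}
\beta_B=\frac13\sum_y\vec s_y\cdot\vec t_y,\qquad \beta_C\le\frac19\sum_{y,z}D_z(\vec t_y).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is immediate from the definitions. Every instrument can be written as $\mathcal I_{b|y}(\cdot)=\mathcal N_{by}(\sqrt{B_{b|y}}\cdot\sqrt{B_{b|y}})$ for some channels $\mathcal N_{by}$. With $Y_{byz}=\sqrt{B_{b|y}}\,(\vec s_z\cdot\vec\sigma)\sqrt{B_{b|y}}$, we get
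\begin{equation}\label{trnorm}
\beta_C=\frac1{18}\sum_{b,y,z}\tr[\mathcal N_{by}^\dagger(C_z)Y_{byz}]\le\frac1{18}\sum_{b,y,z}\|Y_{byz}\|_1 .
\end{equation}
The $2\times2$ matrix $Y=Y_{byz}$ has $\det Y\le0$, so
\[
\|Y\|_1=\sqrt{(\tr Y)^2-4\det Y}=\sqrt{(1+(-1)^b\alpha_y)^2r_z^2-|\vec s_z\times\vec t_y|^2}\,.
\]
This is concave in $\alpha_y$, strictly so if $\vec s_z\times\vec t_y\ne0$. Its sum over $b$ is therefore at most $2D_z(\vec t_y)$.
\end{proof}

It follows that
\begin{equation}\label{J}
\beta_B+\lambda\beta_C\le J:=\frac13\sum_yh_y,\qquad
h_y=\max_{|\vec t\,|\le1}\Bigl[\vec s_y\cdot\vec t+\ell\sum_zD_z(\vec t\,)\Bigr].
\end{equation}
At a maximizer $\vec t$ for $h_y$, let $\delta=\sqrt{1-|\vec t\,|^2}$ and write
\[
D_z(\vec t\,)=g_{yz}\,\vec s_z\cdot\vec t+\bar\gamma_{yz}\,\delta r_z,
\qquad g_{yz}\in[-1,1],\quad \gamma_{yz}=|g_{yz}|,\quad \bar\gamma_{yz}=\sqrt{1-\gamma_{yz}^2}\,.
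\]
Since $(\vec t,\delta)$ is a unit vector, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
h_y^2\le\Bigl|\vec s_y+\ell\sum_zg_{yz}\vec s_z\Bigr|^2+\ell^2\Bigl(\sum_z\bar\gamma_{yz}r_z\Bigr)^2 .
\end{equation}

\begin{lemma}
If $0\le\lambda\le\sqrt2-1$, then $J\le[4-(1+\lambda)^2]^{-1/2}$.
\end{lemma}

\begin{proof}
Here $\ell<1/7$ and $\mu:=2\ell+3\ell^2\le1/3$. The claim reads $3J^2\le1/(1-\mu)$. Set
\[
u_y=\bar\gamma_{yy'}r_{y'}+\bar\gamma_{yy''}r_{y''},\qquad
v_y=\bar\gamma_{yy'}^2r_{y''}^2+\bar\gamma_{yy''}^2r_{y'}^2,\qquad
\epsilon_y=1-\frac{\gamma_{y'y''}+\gamma_{y''y'}}2 .
\]
Expanding (\ref{CS}) and using $2\bar\gamma_{yy'}\bar\gamma_{yy''}r_{y'}r_{y''}\le v_y$, we find
\[
h_y^2\le r_y^2+\ell^2(\tau+2K)+2\ell\bigl(\gamma_{yy}r_y^2+\gamma_{yy'}k_{y''}+\gamma_{yy''}k_{y'}\bigr)+2\ell^2\bar\gamma_{yy}r_yu_y+\ell^2v_y .
\]
Since $\gamma_{yy}\le1-\bar\gamma_{yy}^2/2$, the two terms containing $\gamma_{yy}$ and $\bar\gamma_{yy}$ add up to at most $2\ell r_y^2+\ell^3u_y^2$. Summing over $y$,
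\begin{equation}\label{sum1}
\sum_yh_y^2\le(1+\mu)\tau+2\mu K-4\ell\sum_y\epsilon_yk_y+\sum_y(\ell^3u_y^2+\ell^2v_y).
\end{equation}

Apply (\ref{alice}) with $m_y=\mu-2\ell(1-\mu)\epsilon_y$, which lies in $[\mu(1-\epsilon_y),\mu]$. Bound $m_{y'}m_{y''}$ by $\mu^2$ and divide by $1-\mu$. This gives
\[
(1+\mu)\tau+2\mu K-4\ell\sum_y\epsilon_yk_y\le\frac1{1-\mu}-2\ell\sum_y\epsilon_y(\mu+m_y)r_y^2 .
\]
Now
\[
\epsilon_y(\mu+m_y)\ge\mu\epsilon_y(2-\epsilon_y)\ge\frac\mu2\bigl(\bar\gamma_{y'y''}^2+\bar\gamma_{y''y'}^2\bigr),
\qquad
\sum_y\bigl(\bar\gamma_{y'y''}^2+\bar\gamma_{y''y'}^2\bigr)r_y^2=\sum_yv_y .
\]
Together with (\ref{sum1}), this yields
\begin{equation}\label{sum2}
\sum_yh_y^2\le\frac1{1-\mu}+\ell^2\sum_y\bigl[\ell u_y^2-(1+3\ell)v_y\bigr].
\end{equation}
Order the indices so that $r_0\ge r_1\ge r_2$.

\emph{Case 1: $r_0\le3r_2$.} By Cauchy--Schwarz,
\[
u_y^2\le\bigl(r_{y'}^2/r_{y''}^2+r_{y''}^2/r_{y'}^2\bigr)v_y\le\tfrac{82}9v_y .
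\]
Since $\frac{82}9\ell<1+3\ell$, we obtain $3J^2\le\sum_yh_y^2\le1/(1-\mu)$.

\emph{Case 2: $r_0>3r_2$.} As $u_y\le2r_0$, the last term of (\ref{sum2}) is at most $12\ell^3r_0^2<0.04\,r_0^2$. We also have $h_0\ge(1+\ell)r_0$ and $h_2\le r_2+\ell(r_0+r_1+r_2)$. Hence $h_0-h_2\ge(\frac23-\frac43\ell)r_0>\frac{10}{21}r_0$, and
\[
3J^2\le\sum_yh_y^2-\tfrac12(h_0-h_2)^2<\frac1{1-\mu}+(0.04-0.11)\,r_0^2<\frac1{1-\mu}. \qedhere
\]
\end{proof}

\begin{lemma}
If $\lambda\ge\lambda_*$, then $J\le W/\sqrt3$, where $W=\ell+\sqrt{1+4\ell^2}$. Equality requires that either the $\vec s_y$ are mutually orthogonal of length $1/\sqrt3$, or $\lambda=\lambda_*$ and they are collinear of length $1/2$.
\end{lemma}

In the collinear case $\beta_B,\beta_C\le1/2$ by (\ref{bob}). So only the two endpoints of segment (ii) are attainable without shared randomness.

\begin{proof}
\emph{Reduction to one inequality.} Since $D_y\le r_y$, we have $h_y\le\ell r_y+\tilde h_y$, where $\tilde h_y$ is defined as in (\ref{J}) with the term $z=y$ omitted. It obeys (\ref{CS}) with the same omission. Put
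\[
p_y=r_{y'}r_{y''},\quad \Delta_y=p_y-k_y\ge0,\quad V=\sum_y(r_{y'}-r_{y''})^2,\quad
f(k,\Delta)=\max_{0\le\zeta\le\ell}(2\zeta k-\zeta^2\Delta).
\]
Note that $V/2=\tau-\sum_yp_y$ and $p_y\le\tau/2$. The arithmetic--geometric mean inequality gives
\[
\gamma_{yy'}\gamma_{yy''}k_y+\bar\gamma_{yy'}\bar\gamma_{yy''}p_y\le p_y-\tfrac12(\gamma_{yy'}^2+\gamma_{yy''}^2)\Delta_y .
\]
Expanding (\ref{CS}), we therefore get
\[
\tilde h_y^2\le r_y^2+\ell^2(r_{y'}+r_{y''})^2+f(k_{y'},\Delta_y)+f(k_{y''},\Delta_y).
\]
Thus $\sum_y\tilde h_y^2\le(1+4\ell^2)\tau+E$, where
\[
E=\sum_{i\ne j}f(k_i,\Delta_j)-\ell^2V
\]
and the sum runs over the six ordered pairs. By Cauchy--Schwarz,
\[
\sqrt3\,J\le\sqrt\tau\,\Bigl(\ell+\sqrt{1+4\ell^2+E/\tau}\Bigr).
\]
Since $\sqrt\tau\le1/q$ by Lemma 1, it suffices to prove
\begin{equation}\label{goal}
\frac E\tau\le G(\kappa):=(qW-\ell)^2-(W-\ell)^2=(q-1)^2W^2+2(q-1)W(W-\ell).
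\end{equation}

If $\kappa=0$, then $E=-\ell^2V\le0=G$. Suppose $\kappa>0$. The ratio $E/\ell$ is nonincreasing in $\ell$, as one sees by writing $\zeta=\ell\gamma$ with $\gamma\in[0,1]$. The ratio $G/\ell$ is strictly increasing for $\ell\ge1/2$, because both
\[
\frac{W(W-\ell)}\ell=\sqrt{1+4\ell^2}+4\ell+\frac1\ell
\qquad\text{and}\qquad
\frac{W^2}\ell=\frac{W(W-\ell)}\ell+W
\]
are. So we only need to treat $\ell=\lambda_*/3$. There
\[
1.8189<\ell<1.819,\qquad W=\tfrac{\sqrt3}2(1+3\ell),\qquad W(W-\ell)>21.09 .
\]

\emph{Case 1: $\kappa\ge0.525$.} Let
\[
\phi(k,\Delta)=2\ell k-f(k,\Delta)=\min_{0\le\zeta\le\ell}\bigl[2(\ell-\zeta)k+\zeta^2\Delta\bigr].
\]
As a function of $k$ it is nondecreasing and concave and vanishes at $0$, so it is subadditive. We have $K\ge1.05\,p_j$, and hence $K-k_j\ge1.05\,\Delta_j$. Therefore
\[
\sum_{i:\,i\ne j}\phi(k_i,\Delta_j)\ge\phi(1.05\,\Delta_j,\Delta_j)=\omega\Delta_j,
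\qquad \omega=2.1\,\ell-1.1025\le\ell^2 .
\]
Using $\sum_j\Delta_j+V/2=\tau-K$, we get $E\le4\ell K-\omega(\tau-K)$, that is,
\[
E/\tau\le4\ell-(4\ell+\omega)(1-\kappa),\qquad 4\ell+\omega>9.992 .
\]
The function $q(\kappa)$ is increasing and convex on $[0,1]$, since $q'=\kappa(1+2\kappa)^{-3/2}$ and $q''=(1-\kappa)(1+2\kappa)^{-5/2}$. So $G$ is convex. Furthermore,
\[
G(1)=4\ell,\qquad G'(1)=\tfrac13(1+2\ell)(1+3\ell)<9.983 .
\]
The tangent to $G$ at $\kappa=1$ now gives (\ref{goal}), strictly unless $\kappa=1$.

\emph{Case 2: $0<\kappa\le0.525$.} The ratio $E/\tau$ is invariant under rescaling the $\vec s_y$, so we normalize $\tau=4$. Each $p_j$ is at most $2$. Any two of them add up to at most $\tau/\sqrt2<3$, and all three to at most $4$. Hence $\sum_j\max(p_j,1)\le4$.

Writing $(\cdot)_+$ for the positive part, the numbers $\nu_j=(1-p_j)_+$ therefore satisfy $\sum_j\nu_j\le V/2$. We also have $f(k,\Delta)\le f(k,\Delta+\nu)+\ell^2\nu$ for $\nu\ge0$, and $\Delta_j+\nu_j\ge(1-k_j)_+$. Since $f$ is nonincreasing in $\Delta$,
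\begin{equation}\label{Ehat}
E\le\sum_{i\ne j}f\bigl(k_i,(1-k_j)_+\bigr).
\end{equation}

We claim that, for all $u,v\ge0$,
\begin{equation}\label{quad}
f\bigl(u,(1-v)_+\bigr)\le u^2+\tfrac{18}7uv+\tfrac27v^2 .
\end{equation}
It is enough to take $v\le1$. With $d=9/7$ and $0\le\zeta\le\ell$, we must show that
\[
u^2-2u(\zeta-dv)+\tfrac27v^2+\zeta^2(1-v)\ge0 .
\]
This is clear if $\zeta\le dv$. Otherwise the minimum over $u$ equals
\[
v\bigl[2d\zeta-\zeta^2-(d^2-\tfrac27)v\bigr].
\]
The bracket is concave in $\zeta$. At $\zeta=dv$ it equals $d^2v(1-v)+\frac27v\ge0$. At $\zeta=\ell$ it is at least $\frac27-(\ell-d)^2>\frac27-0.2845>0$. This proves (\ref{quad}).

Summing (\ref{quad}) in (\ref{Ehat}) gives $E\le\frac{18}7K^2$, so $E/\tau\le\frac{72}7\kappa^2$. On the other hand,
\[
G=(q^2-1)\,W\Bigl(W-\frac{2\ell}{q+1}\Bigr)\ge\frac{\kappa^2}{1+2\kappa}\,W(W-\ell)>\frac{21.09}{2.05}\,\kappa^2>\frac{72}7\,\kappa^2 .
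\]
Thus (\ref{goal}) holds strictly.

\emph{Equality.} We need both $E=\tau G$ and $\tau=q^{-2}$. This leaves two possibilities: $\kappa=V=0$ with $\tau=1$, or $\lambda=\lambda_*$ and $\kappa=1$ with $\tau=3/4$. These are the two stated configurations.
\end{proof}

Lemmas 3 and 4 prove the first and third lines of (\ref{F}). They also give $\beta_B+\lambda\beta_C\le(1+\lambda)/2$ at $\lambda=\sqrt2-1$ and at $\lambda=\lambda_*$. Both sides are affine in $\lambda$, so the inequality holds in between. This completes the proof of Proposition 1. \hfill$\qedsymbol$

\section*{Appendix B. Proofs of Proposition 2 and of inequality (\ref{sharp})}

In both parts of Proposition 2 the strategy attains $F(\lambda)$ for some $\lambda>0$. Every inequality used to derive that bound is then an equality, and $\vec t_y$ is a maximizer in (\ref{J}).

\medskip\noindent\textbf{Part (a).} Here $\lambda\ge\lambda_*$ and $\beta_B<1/2$. By Lemma 4 the vectors $\sqrt3\,\vec s_y$ are orthonormal. After a unitary or antiunitary transformation they are the coordinate vectors. Since $\tau=1$, Lemma 1 is tight at $m_y=0$. So the $\vec a_e$ are unit vectors with mean zero, and Alice's states form the cube.

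The equality $D_y(\vec t_y)=r_y$ forces $\vec t_y=\eta_y\sqrt3\,\vec s_y$ for some real $\eta_y$. This number maximizes $\eta_y+2\ell\sqrt{1-\eta_y^2}$, so $\eta_y=\eta=(1+4\ell^2)^{-1/2}\in(0,1)$. Strict concavity in Lemma 2 then gives $\alpha_y=0$.

Each $Y_{byz}$ is now a positive multiple of $\sigma_z$ or of $\sigma_z\pm\eta I$. It is invertible with sign $\sigma_z$, so equality in (\ref{trnorm}) forces $\mathcal N_{by}^\dagger(C_z)=\sigma_z$. Hence $C_z$ has eigenvalues $\pm1$, and $\mathcal N_{by}$ maps the eigenstates of $\sigma_z$ to those of $C_z$. Thus $\mathcal N_{by}(I)=I$ and $\mathcal N_{by}(\sigma_z)=C_z$, independently of $b$ and $y$. The Bloch matrix of this channel is a contraction with three unit columns, so it is orthogonal. The channel is therefore unitary, which proves (a).

\medskip\noindent\textbf{Part (b).} Here $0<\lambda<\sqrt2-1$. Case 2 of Lemma 3 is strict, so Case 1 applies and all $r_y>0$. Equality gives $v_y=u_y=0$, then $\gamma_{yz}=1$ for all $y,z$, and so $m_y=\mu$. It also gives $h_0=h_1=h_2$.

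Lemma 1 is strict at $m_y=\mu$ if the product of the three inner products $\vec s_{y'}\cdot\vec s_{y''}$ is negative. Hence, after relabelling bits, all three are nonnegative. The distribution of $e$ in Lemma 1 has full support, so the $\vec a_e$ are unit vectors with mean zero. Writing $\vec s=\sum_y\vec s_y$, this means
\[
\vec n_{\pm e}=\pm\sum_y(e_y-\mu)\vec s_y,\qquad
\tau+\mu^2|\vec s\,|^2+2\sum_ye_y\,(k_y-\mu\,\vec s_y\cdot\vec s\,)=1
\]
for all four $e$. Therefore $\tau+\mu^2|\vec s\,|^2=1$ and $k_y=\mu\,\vec s_y\cdot\vec s>0$.

All inner products are now positive, so $g_{yz}=1$. Equality in (\ref{CS}) gives $h_y=|\vec s_y+\ell\vec s\,|$ and $\vec t_y=(\vec s_y+\ell\vec s\,)/h_y$. Since $r_y^2=(1+\mu)\,\vec s_y\cdot\vec s-\mu|\vec s\,|^2$, we have
\[
h_y^2=(1+\mu+2\ell)\,\vec s_y\cdot\vec s+(\ell^2-\mu)|\vec s\,|^2 .
\]
The $h_y$ are equal, so $\vec s_y\cdot\vec s=|\vec s\,|^2/3$. These relations fix the Gram matrix of the $\vec s_y$. Alice's states and Bob's sharp measurements are thus unique up to an orthogonal transformation, and so coincide with those of the forwarding strategy.

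Bob's effects have rank one, so he forwards states $\varrho_{by}$ that do not otherwise depend on his input state. Then
\[
\beta_C=\frac1{18}\sum_{y,z}(\vec s_z\cdot\vec t_y)\,\tr[C_z(\varrho_{0y}-\varrho_{1y})].
\]
All $\vec s_z\cdot\vec t_y$ are positive, so equality in (\ref{bob}) forces $\tr[C_z\varrho_{by}]=(-1)^b$. For a qubit this means $\varrho_{by}=|b\rangle\langle b|$ in one fixed basis, which Charlie measures for every $z$. This proves (b).

\medskip\noindent\textbf{Inequality (\ref{sharp}).} Write $\vec t=|\vec t\,|\,\hat t$ with $|\hat t|=1$, and let $\delta=\sqrt{1-|\vec t\,|^2}$. Then
\[
D_z(\vec t\,)=\bigl|\delta\vec s_z+(1-\delta)(\vec s_z\cdot\hat t)\,\hat t\,\bigr|\le\delta r_z+(1-\delta)|\vec s_z\cdot\hat t\,| .
\]
Lemma 1 gives $\sum_zr_z\le\sqrt3$. The definition of $\vec s_z$ gives $\sum_z|\vec s_z\cdot\hat t\,|\le\frac18\sum_x|\sum_z(-1)^{x_z}|=\frac32$. Substituting into (\ref{bob}) proves (\ref{sharp}). \hfill$\qedsymbol$

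\end{document}
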